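# Pricing Pandora's Boxes under Optional Inspection and Matroid Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller posts a price for inspecting each of $n$ independent stochastic alternatives, and a buyer inspects them adaptively before making a selection. Chawla, Christou, Dang and Huang introduced this revenue maximization problem and singled out two open settings: optional inspection with arbitrary distributions, and mandatory inspection under a general matroid constraint. We determine the approximability of both.

Under optional inspection, we give a deterministic polynomial-time approximation scheme for arbitrary finitely supported distributions. The best previous ratio was $1+\ln n$, and both exact pricing and the buyer's own problem are NP-hard. We also show that one of three explicit pricings is always a constant-factor approximation.

Under a matroid constraint, the approximation threshold is $\Theta(\sqrt{\log n})$. We give a randomized $O(\sqrt{\log n})$-approximation and a matching unconditional lower bound in the oracle model. For explicitly given transversal matroids, a $(\log n)^{1/2-\epsilon}$-approximation is NP-hard.

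## 1 Introduction

Consider a firm choosing among suppliers of uncertain quality, and an agency that sells an audit of each supplier. The firm buys audits one at a time, and what it learns from one determines whether it wants another. What should the agency charge?

**The Pandora's Box Pricing problem.** Chawla, Christou, Dang and Huang [2026], henceforth CCDH, formalized this question. The seller posts inspection prices, and the buyer solves the resulting search problem. When the buyer selects one alternative and must inspect it first, they obtain a $4$-approximation by giving all alternatives the same Weitzman index.

Two natural features fall outside this result. The firm may hire a supplier without an audit (*optional inspection*), or it may hire several suppliers subject to a *matroid constraint*. CCDH identify these as their two main open directions.

For optional inspection, CCDH treat identical distributions, and two-point distributions under a richer class of mechanisms. Zhang, Liu and Wang [2026] then proved that exact pricing is NP-hard. They also gave a $3$-approximation for two-point distributions and a $(1+\ln n)$-approximation in general. For matroids, CCDH obtain constant factors in the uniform and partition cases.

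### 1.1 Our results

A small example shows what changes under optional inspection. Let $X_1$ be uniform on $\{1,3\}$ and $X_2$ uniform on $\{0,2\}$. Neither report alone can improve the buyer's choice, so a seller who withholds either one earns nothing. Together the reports are worth $1/4$, and pricing both at $1/6$ extracts all of it. Reports can therefore be complements.

Moreover, adding a large constant to both values leaves the revenue unchanged while making the buyer's utility arbitrarily large. A multiplicative approximation of the buyer's problem thus says nothing about what she pays. Nevertheless, the seller can price almost optimally.

**Informal Theorem 1.** *Pricing under optional inspection admits a polynomial-time approximation scheme (Theorem 2). One of three explicit pricings is a $54$-approximation (Theorem 4).*

The key step is to measure values on a nonlinear scale determined by the alternative of largest mean. On this scale, either the relevant values are concentrated or the optimal revenue is large. We use this to replace any priced instance by one with constantly many alternatives, changing the buyer's utility by only a small fraction of the optimal *revenue*.

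For matroids, constant factors are impossible. A logarithmic factor is easy, but it is not optimal.

**Informal Theorem 2.** *Pricing under a general matroid admits an $O(\sqrt{\log n})$-approximation (Theorem 9). This is optimal with polynomially many oracle queries, and the exponent $1/2$ is optimal for explicit transversal matroids unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem 11).*

The difficulty is that an alternative with a high index can have a moderate realization that prevents sales at lower indices. We show that each alternative does significant harm at only a few scales. This yields revenue $\Omega(\mathrm{OPT}^2/W)$, where $W$ is the full-information welfare. Prices proportional to the means yield $\Omega(W/\log n)$, and the geometric mean of the two bounds gives the theorem.

### 1.2 Related Work

The closest works are CCDH and Zhang, Liu and Wang [2026]. The buyer's problem is due to Weitzman [1979]; see Kleinberg, Waggoner and Weyl [2016] and Singla [2018] for matroids. With optional inspection [Doval 2018], it is NP-hard [Fu, Li and Liu 2023] and has multiplicative approximation schemes [Fu, Li and Liu 2023; Beyhaghi and Cai 2023; Beyhaghi, Han and Luqman 2026]. Bowers et al. [2025] give approximation schemes for a principal whose agent picks the best of several independent utilities. An optional-inspection buyer does not have this form.

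We borrow several ideas.

- Lemma 1 is a standard scaling argument, used for example in contract design [Dütting, Roughgarden and Talgam-Cohen 2021]. Summing it over scales gives logarithmic approximations, as in Balcan, Blum and Mansour [2008] and Zhang, Liu and Wang [2026].
- Our third pricing uses a prophet threshold [Samuel-Cahn 1984]. Summarizing small items by additive signatures is a common technique; see Fu, Li and Xu [2018].
- Classifying matroid elements by their probability of being spanned is inspired by Feldman, Svensson and Zenklusen [2016].
- Our hard distributions adapt CCDH's partition matroid example, which limits uniform-index prices only. Independent set was reduced to other pricing problems by Briest and Krysta [2011] and Chalermsook, Laekhanukit and Nanongkai [2013]. Our oracle bound hides a random set, as in Svitkina and Fleischer [2011].

### 1.3 Organization

Section 2 defines the models. Section 3 treats optional inspection and Section 4 treats matroids. Section 5 lists open questions. Two proofs are deferred to the appendices.

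## 2 Preliminaries

There are $n\ge2$ alternatives, or *boxes*, with independent values $X_i\ge0$. The distributions have finite supports and are listed explicitly using rational numbers. We write
$$F_i(t)=\Pr[X_i\le t],\quad Q_i(t)=1-F_i(t),\quad \mu_i=\mathbb E X_i,\quad e_i(t)=\mathbb E(X_i-t)^+,$$
and $x\vee y=\max\{x,y\}$.

**Prices and Indices.** The seller posts $p\in[0,\infty]^n$. An infinite price *withholds* the inspection. The index $g_i$ solves $e_i(g_i)=p_i$, with $g_i=\max\operatorname{supp}(X_i)$ if $p_i=0$ and $g_i=-\infty$ if $p_i=\infty$. Let $\kappa_i=\min\{X_i,g_i\}$.

**The Buyer's Problem.** The buyer maximizes expected value minus payments, and $U(p)$ denotes her optimal utility. Under *optional inspection* she selects one box, inspected or not. Under *matroid selection* she selects an independent set of inspected boxes.

**Fact 1** (Weitzman 1979; Kleinberg, Waggoner and Weyl 2016; Singla 2018). *Let $\prec$ be any order of nonincreasing index.*

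*(a) A buyer who selects either one inspected box or an outside option $y\ge0$ has optimal utility $\mathbb E[y\vee\max_i\kappa_i]$. It is optimal to inspect in the order $\prec$ until the best value in hand exceeds the next index.*

*(b) Under matroid selection, $U(p)$ is the expected maximum $\kappa$-weight of an independent set. It is optimal to inspect exactly the boxes $i$ with $g_i\ge0$ and $i\notin\operatorname{span}\{j\prec i:X_j>g_i\}$.*

In (b), the inspected boxes with $X_i>g_i$ form an independent set, because none is spanned by the earlier ones.

**The Seller's Problem.** $\mathrm{Rev}(p)$ is the buyer's expected payment, with ties broken in the seller's favor. Under matroid selection this means the best order in Fact 1(b), as in CCDH. Let $\mathrm{OPT}=\sup_p\mathrm{Rev}(p)$.

**Lemma 1.** *In either model, let $0<\alpha<1$. Every optimal policy at prices $\alpha p$ pays at least $\frac{\alpha}{1-\alpha}(U(\alpha p)-U(p))$ in expectation. Also, $\mathrm{Rev}(p)\le\frac1{1-\alpha}(U(\alpha p)-U(p))$.*

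*Proof.* If an optimal policy at $\alpha p$ pays $P$, running it at $p$ gives $U(p)\ge U(\alpha p)-(1/\alpha-1)P$. Running the response to $p$ at $\alpha p$ gives $U(\alpha p)\ge U(p)+(1-\alpha)\mathrm{Rev}(p)$. ∎

## 3 Approximately Optimal Pricings under Optional Inspection

**Theorem 2.** *For every fixed $\epsilon>0$, a deterministic polynomial-time algorithm computes prices at which every optimal policy of the optional-inspection buyer pays at least $(1-\epsilon)\mathrm{OPT}$ in expectation.*

### 3.1 The Value of a Fallback

Relabel the boxes so that $\mu_1\ge\mu_2\ge\dots\ge\mu_n$. Define
$$s(t)=\mathbb E(\min\{t,\mu_1\}-X_1)^+,\qquad \sigma(t)=s(t)+(t-\mu_1)^+.$$
The function $\sigma$ is convex, with slope $F_1(t)$ below $\mu_1$ and slope $1$ above. For all $t\ge0$,
$$\mu_1+s(t)\le\mathbb E[X_1\vee t]\le(\mu_1\vee t)+s(t).\tag{1}$$

Let $V(S;y)$ be the buyer's optimal utility with a set $S$ of uninspected priced boxes and a *fallback* of value $y\ge0$ in hand. Thus $U(p)=V([n];0)$. For the analysis, $S$ may also contain *mandatory* boxes, which cannot be selected uninspected.

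Let $B=(X,p)$ be an additional box with survival function $Q$, and let $f=V(S;\cdot)$. Inspecting $B$ immediately, rather than discarding it, gains
$$G_B(S;y)=\mathbb Ef(y\vee X)-f(y)-p=\int_y^\infty f'(t)Q(t)\,dt-p.$$

We compare two mandatory boxes $B,\hat B$ as follows. Run an optimal policy for $V(S+B;w)$ and interrupt it by some rule, at the latest when it is about to inspect $B$. Let $S'\subseteq S$ be the other uninspected boxes at that time, and let $y$ be the best value in hand. A buyer who has $\hat B$ instead can copy the policy until the interruption and then continue optimally. Hence
$$V(S+B;w)-V(S+\hat B;w)\le\mathbb E[\mathrm{Loss}],\tag{2}$$
where $\mathrm{Loss}=V(S'+B;y)-V(S'+\hat B;y)$, or $0$ if there is no interruption. If the policy is about to inspect $B$, then $\mathrm{Loss}\le G_B(S';y)-G_{\hat B}(S';y)^+$.

**Lemma 3.** *Let $\sigma_S=\sigma$ if $1\in S$, and let $\sigma_S$ be the identity otherwise.*

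*(a) The function $f=V(S;\cdot)$ is piecewise linear, and $0\le f'\le\sigma_S'$.*

*(b) $0\le V(S+B;y)-V(S;y)\le\int_y^\infty Q\,d\sigma_S$.*

*(c) If $B$ is mandatory or $\mathbb EX\le y$, this difference is also at most $(\mathbb E(X-y)^+-p)^+$.*

*Proof.* (a) Each deterministic policy has utility affine in $y$, with slope equal to its probability of taking the fallback. So wherever $f$ is differentiable, $f'(y)$ is this probability for an optimal policy. If $1\in S$ and $y<\mu_1$, an optimal policy takes the fallback only after observing $X_1\le y$.

(b) Revealing $X$ for free shows that $V(S+B;y)\le\mathbb Ef(y\vee X)$. Now apply (a).

(c) If $\mathbb EX\le y$, we may treat $B$ as mandatory. Apply (2) with a worthless $\hat B$. By (a), the gain of $B$ in any later state is at most $\mathbb E(X-y)^+-p$. ∎

### 3.2 Three Simple Pricings

Define
$$R=\max_{t\ge\mu_1}\ \max_{\prec}\ \sum_{i\ge2}e_i(t)\prod_{j\prec i}F_j(t),$$
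where $\prec$ ranges over orders of $\{2,\dots,n\}$. We can compute $R$ efficiently. Lowering $t$ to the nearest support point or to $\mu_1$ does not decrease the sum, and the best order is by decreasing $\mathbb E[X_i\mid X_i>t]$ [CCDH, Lemma 5].

Let $\lambda\ge0$ solve the piecewise linear equation $\lambda=\sum_{i\ge2}\mathbb E(s(X_i)-\lambda)^+$. Then
$$\mathbb E\max_{i\ge2}s(X_i)\le2\lambda.\tag{3}$$

Consider the following pricings, with revenues $P_1,P_2,P_3$.

1. Withhold box 1, and charge $e_i(t)$ for each $i\ge2$, where $t$ attains $R$.
2. Charge $s(\mu_2)$ for box 1, and withhold the others.
3. Charge $q/5$, where $q_1=2\lambda+s(\mu_2)$ and $q_i=\mathbb E(s(X_i)-\lambda)^++e_i(\mu_1)$ for $i\ge2$.

**Theorem 4.** *We have $\mathrm{OPT}\le10P_1+4P_2+40P_3$. Moreover, $\Delta:=R+2\lambda$ satisfies $\Delta\le23\,\mathrm{OPT}$.*

*Proof.* With box 1 withheld, the buyer faces a mandatory instance with outside option $\mu_1$. Hence $P_1\ge R$. By (1), $P_2=s(\mu_2)$. We next show that
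$$20P_3\ge2\lambda-R-s(\mu_2).\tag{4}$$
We may assume $\lambda>0$, which implies $\lambda<s(\mu_1)$.

*The utility at $q$ is at most $\mu_1$.* Let $Z_i=(s(X_i)-\lambda)^++(X_i-\mu_1)^+$, so that $\mathbb EZ_i=q_i$. Let $O$ be the set inspected before the buyer either stops or inspects box 1, and let $y$ be the best value then in hand. Her expected payment for $O$ is $\mathbb E\sum_{i\in O}Z_i$. It suffices to bound her continuation utility by $\mu_1+\sum_{i\in O}Z_i$.

If she stops, she gets at most $\mu_1\vee y$, and the bound holds. Suppose she inspects box 1. All other indices are at most $\mu_1$. Granting her an extra outside option $\mu_2$ and applying Fact 1(a) and (1) bounds her continuation utility by
$$(\mu_1\vee y)+s(\mu_2)+\mathbb E\big[\max_{i\ge2}s(X_i)\mid\text{history}\big]-q_1.$$
The conditional expectation is at most $2\lambda+\sum_{i\in O}(s(X_i)-\lambda)^+$, so the bound holds again.

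*The utility at $q/5$ is large.* Inspect $2,3,\dots$ until some $s(X_i)>\lambda$. Then inspect box 1 and take the better of the two. If no such $i$ appears, which happens with some probability $\pi$, take box 1 uninspected. By (1), the expected value is at least
$$\mu_1+(1-\pi)\lambda+\pi\sum_{i\ge2}\mathbb E(s(X_i)-\lambda)^+=\mu_1+\lambda.$$
The policy reaches $i\ge2$ only if all earlier values are at most $\mu_1$. At prices $q$ it therefore pays at most $q_1+\lambda+R$ in expectation. Thus $U(q/5)-U(q)\ge(2\lambda-R-s(\mu_2))/5$, and Lemma 1 gives (4). In turn, (4) gives $\Delta\le2P_1+P_2+20P_3\le23\,\mathrm{OPT}$.

*An upper bound on $\mathrm{OPT}$.* Let $U_0(p)$ be the utility when box 1 is withheld, and let $Y=\mu_2\vee\max_{i\ge2}\kappa_i$. Fact 1(a) gives $U_0(p)=\mathbb E[\mu_1\vee Y]$ and $U(p)\le\mathbb E[X_1\vee Y]$. By (1) and (3),
$$0\le U(p)-U_0(p)\le2\lambda+s(\mu_2)\quad\text{for every }p.$$
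CCDH's Theorem 9 states that, in a mandatory instance with an outside option, a common index on some subset of the boxes earns a quarter of the optimal revenue. That optimum is therefore at most $4R$ here, and Lemma 1 gives $U_0(p/2)-U_0(p)\le4R$. Using Lemma 1 again,
$$\mathrm{Rev}(p)\le2(U(p/2)-U(p))\le8R+4\lambda+2s(\mu_2).$$
Substituting (4) completes the proof. ∎

The approximation scheme rests on the following concentration property.

**Lemma 5.** *For every $t\ge0$ and $A\subseteq\{2,\dots,n\}$,*
$$\sum_{i\in A}\int_t^\infty Q_i\,d\sigma\le\Delta\Big(1+\sum_{i\in A}Q_i(t)\Big).$$

*Proof.* Let $h(u)=\sum_{i\in A}Q_i(u)$. For $u\ge t$,
$$\Pr[\max_{i\in A}X_i>u]\ge1-e^{-h(u)}\ge\frac{h(u)}{1+h(t)}.$$
By (3), the part of the left side below $\mu_1$ is at most $2\lambda(1+h(t))$.

The remaining part is $\sum_{i\in A}e_i(t')$, where $t'=t\vee\mu_1$. In the definition of $R$, use $t'$ and put $A$ first in uniformly random order. If $N_i$ counts the other members of $A$ whose values exceed $t'$, then $i$ is reached with probability $\mathbb E\frac1{1+N_i}\ge\frac1{1+h(t)}$. So this part is at most $R(1+h(t))$. ∎

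If $\Delta=0$, Lemmas 3(b) and 5 give $U(p)=\mu_1$ for all $p$, and so $\mathrm{OPT}=0$. From now on we rescale the values so that **$\Delta=1$**.

### 3.3 Reducing to Constantly Many Boxes

Fix $\delta>0$ with $1/\delta$ an integer. Set $L=3/\delta+1$ and $M=2L+3$. All prices in this subsection are positive.

**Definition 1** (Floor). Given $p$ and $w\ge0$, call $i\ge2$ *active* if $g_i>w$. Let $a_i=\Pr[\kappa_i>w]$. Let $b_i=L$ if $g_i\le\mu_i=w$, and $b_i=\Pr[\kappa_i\ge w]$ otherwise. Round each $a_i$ and $b_i$ down to a multiple of $1/n$. We call $w$ a *floor* for $p$ if:

1. every inactive $i\ge2$ has $\mu_i\le w$;
2. $\sum_{i\ge2}a_i\le L$;
3. $w=0$ or $\sum_{i\ge2}b_i\ge L-1$.

For a box $B$ with survival function $Q$, put $d(B)=\int_w^\infty Q\,d\sigma$. Its *mass* is $m(B)=Q(w)+d(B)$.

**Lemma 6.** *Every $p$ has a floor that is zero, a mean, an index, or a support point. For any floor $w$, the active boxes have total mass at most $M$, and $0\le V([n];w)-U(p)\le\delta$.*

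*Proof.* Let $h(t)=\sum_{i\ge2}\Pr[\kappa_i>t]$, and let $w_0$ be the least $t\ge0$ with $h(t)\le L$. Take $w$ to be the largest of $w_0$ and those $\mu_i$, $i\ge2$, for which $g_i\le\mu_i$. Conditions 1 and 2 are immediate. If $w$ is one of these means, then some $b_i=L$. Otherwise $w=0$ or $\sum_{i\ge2}\Pr[\kappa_i\ge w]>L$. So condition 3 holds.

Now let $w$ be any floor. The active boxes satisfy $\sum Q_i(w)\le L+1$, and Lemma 5 gives the mass bound.

For the utility bound we may assume $w>0$. Suppose first that some $i\ge2$ has $g_i\le\mu_i=w$. Lemma 3(c) gives $V([n];w)=V([n]-i;w)$. This is at most $U(p)$, since selecting $i$ uninspected imitates the fallback.

Otherwise $h(t)\ge3/\delta$ for all $t<w$. Lemma 5 with $A=\{i\ge2:g_i>t\}$ gives
$$1+h(t)\ge\int_t^wh\,d\sigma\ge\tfrac3\delta(\sigma(w)-\sigma(t)).$$
An optimal policy takes a fallback $t$ only if $\kappa_i\le t$ for all $i\ge2$. Indeed, it would strictly prefer to inspect any remaining box with $g_i>t$. If $t<\mu_1$, it must also have observed $X_1\le t$. Hence $V([n];\cdot)$ has slope at most $\sigma'(t)e^{-h(t)}$, and
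$$V([n];w)-U(p)\le\int_0^we^{1-3(\sigma(w)-\sigma(t))/\delta}\,d\sigma(t)\le\frac{e\delta}3\le\delta.\qquad∎$$

Fix $p_1$ and $w$. For a mandatory box $B=(X,p)$ and a number $\theta>0$ with $\theta Q(w)\le1$, define the mandatory box $\theta B$ as follows. Its price is $\theta p$, and its value is at least $w$, with survival function $\theta Q$ on $[w,\infty)$. Its mass is $\theta m(B)$. With fallback $w$, a mandatory box of mass $m>0$ is equivalent to $m$ times a box of unit mass.

The next lemma is proved in Appendix A.

**Lemma 7.** *The mandatory boxes of unit mass can be partitioned into at most $K=K(\delta)$ efficiently computable types with the following property. Let $S$ consist of box 1 and other boxes of total mass at most $M$. If $B$ and $\hat B$ have the same type and $0<\theta\le1$, then*
$$|V(S+\theta B;w)-V(S+\theta\hat B;w)|\le\theta\delta/M.$$

Fix a representative $C_c$ of each type $c$. Choose a rational constant $\beta>0$ such that
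$$\beta^2+4\beta M+K(2\beta+\sqrt{\beta M})\le\delta.\tag{5}$$
An active box is *big* if its mass exceeds $\beta^2$, and *small* otherwise. A small box has the type of its unit-mass rescaling.

**Definition 2** (Summary). The *summary* of $(p,w)$ consists of:

- the list of big boxes and their prices;
- the sums $\sum a_i$ and $\sum b_i$;
- for each type $c$, the sum $\tilde m_c$ of the masses of its small boxes, each rounded down to a multiple of $\beta/n$.

Let $J^\#$ consist of box 1, the big boxes, and $N_c=\lfloor\tilde m_c/\beta\rfloor$ copies of $\beta C_c$ for each $c$. Define $\tilde U(p,w)=V(J^\#;w)$.

**Lemma 8.** *If $w$ is a floor for $p$, then $|\tilde U(p,w)-U(p)|\le3\delta$.*

*Proof.* Adding the fallback $w$ changes the utility by at most $\delta$ (Lemma 6). Deleting the inactive boxes then changes nothing (Lemma 3(c)).

By Jensen's inequality, a small box satisfies $\sigma(\mu_i)\le\mathbb E\sigma(X_i)\le\sigma(w)+\beta^2$. The option to select small boxes uninspected is worth no more than raising the fallback to their largest mean. By Lemma 3(a), making all of them mandatory loses at most $\beta^2$.

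Next, one at a time, replace each small box of mass $\theta_i$ and type $c$ by $\theta_iC_c$. By Lemma 7 the total change is at most $\delta$. Call the resulting instance $J$. If $m_c$ is the total mass of type $c$, then $m_c/\beta-2\le N_c\le m_c/\beta$. It remains to compare $J$ with $J^\#$.

*$J$ can imitate $J^\#$.* Greedily form $N_c$ disjoint bundles of type $c$, each with total mass in $(\beta-\beta^2,\beta]$. Inspecting a whole bundle acts as a single box. Its price is at most that of $\beta C_c$. Since $1-e^{-z}\ge z(1-z)$, its survival function on $[w,\infty)$ is at least $1-2\beta$ times that of $\beta C_c$.

Apply (2) to replace one copy $B=\beta C_c$ by a bundle, interrupting just before $B$ is inspected. The loss is at most $2\beta d(B)$ if box 1 is uninspected, and at most $2\beta\int_{X_1\vee w}^\infty Q\,dt$ otherwise. The last integral has expectation $\int_w^\infty F_1Q\,dt\le d(B)\le\beta$. So each replacement costs at most $4\beta^2$, and
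$$V(J;w)\ge V(J^\#;w)-4\beta M.$$

*$J^\#$ can imitate $J$.* Independently replace each $\theta_iC_c$ by $\beta C_c$ with probability $\theta_i/\beta$, and by a free box of value $w$ otherwise. This preserves its value distribution and its expected price. A policy that ignores these coin flips therefore keeps its expected utility.

The resulting number $N'_c$ of copies of $\beta C_c$ has mean $m_c/\beta$ and variance at most $M/\beta$. By Lemma 3(b), deleting a surplus copy costs at most $\beta$. Thus
$$V(J;w)-V(J^\#;w)\le\beta\sum_c\mathbb E(N_c'-N_c)^+\le K(2\beta+\sqrt{\beta M}).$$
The lemma follows from (5). ∎

### 3.4 Computational Considerations

*Proof of Theorem 2.* Take $\epsilon<1$ rational. Let $\eta=\epsilon/3$, $\alpha=1-\eta$ and $\delta\le\eta^2/300$. Let $\mathcal P$ contain $\infty$ and the numbers $(\delta/n)(1+\delta)^j$, $j\ge0$, up to the first that exceeds every support point. This set has polynomial size.

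By Lemma 6, a single polynomial-size set contains floors for $p$ and for $\alpha p$, for all $p\in\mathcal P^n$. Enumerate $p_1\in\mathcal P$ and two candidates $w,w'$ from this set. Choose the type representatives among the polynomially many rescaled boxes that these prices produce.

There are polynomially many summaries with at most $M/\beta^2$ big boxes. A summary is built one box at a time, and condition 1 of Definition 1 is checked box by box. Dynamic programming over $i=2,\dots,n$ therefore finds every pair of summaries of $(p,w)$ and $(\alpha p,w')$ for which $w$ and $w'$ are floors, together with one witness $p\in\mathcal P^n$ per pair.

Each $J^\#$ has constantly many boxes, so backward induction evaluates it exactly in polynomial time. We select the witness $p$ that maximizes $\tilde U(\alpha p,w')-\tilde U(p,w)$, and we post $\alpha p$.

For the analysis, take $p^*$ with $\mathrm{Rev}(p^*)\ge(1-\eta)\mathrm{OPT}$. A price above every support point is never paid, so we may assume such prices are infinite. Rounding up gives $\bar p\in\mathcal P^n$ with $p_i^*\le\bar p_i\le(1+\delta)p_i^*+\delta/n$. We have $U(\bar p)\le U(p^*)$. Running the response to $p^*$ at prices $\alpha\bar p$ therefore shows that
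$$U(\alpha\bar p)-U(\bar p)\ge(\eta-\delta)\mathrm{Rev}(p^*)-\delta.$$
Apply Lemma 8 four times, and recall that $1=\Delta\le23\,\mathrm{OPT}$. The selected $p$ satisfies
$$U(\alpha p)-U(p)\ge(\eta-\delta)\mathrm{Rev}(p^*)-13\delta\ge\eta(1-2\eta)\mathrm{OPT}.$$
By Lemma 1, every optimal response to $\alpha p$ pays at least $(1-\eta)(1-2\eta)\mathrm{OPT}\ge(1-\epsilon)\mathrm{OPT}$. ∎

## 4 Beyond Single Selection: General Matroids

We now turn to matroid selection. The matroid is given by an independence oracle and has rank function $\operatorname{rk}$. We delete loops, which are never inspected. Let $W$ be the expected maximum $X$-weight of an independent set. We may assume $W>0$.

### 4.1 The Upper Bound

**Theorem 9.** *A randomized polynomial-time algorithm computes prices with expected revenue $\Omega(\mathrm{OPT}/\sqrt{\log n})$.*

**Proportional prices.** Let $\mu=(\mu_1,\dots,\mu_n)$ and $J=\lceil\log_2 2n\rceil$. At prices $\mu$ all indices are zero, so $U(\mu)=0$. Since each $\mu_i\le W$, inspecting everything gives $U(2^{-J}\mu)\ge W/2$. Lemma 1 with $\alpha=1/2$ telescopes to
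$$\frac1J\sum_{j=1}^J\mathrm{Rev}(2^{-j}\mu)\ge\frac W{2J}.\tag{6}$$

**A relaxation.** Take a variable $z_{ig}\ge0$ for each $g\in\{0\}\cup\operatorname{supp}(X_i)$ with $Q_i(g)>0$. Maximize $\sum_{i,g}z_{ig}e_i(g)$, subject to $\sum_gz_{ig}\le1$ for each $i$ and to the vector $(\sum_gz_{ig}Q_i(g))_i$ lying in the matroid polytope. The ellipsoid method solves this program in polynomial time.

Its value is at least $\mathrm{OPT}$. Given any pricing, round each nonnegative index down to a point $g\in\{0\}\cup\operatorname{supp}(X_i)$, and let $z_{ig}$ be the original inspection probability. Rounding preserves $Q_i$ and does not decrease $e_i$. The solution is feasible because the inspected boxes that exceed their indices form an independent set.

Independently for each $i$, set $g_i=g$ with probability $z_{ig}$, and discard $i$ with the remaining probability. For the surviving boxes, define
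$$v_i=\mathbb E[X_i-g_i\mid X_i>g_i],\qquad a_i=g_i+v_i,\qquad H=\{i:X_i>g_i\}.$$
Given these indices, let $\Lambda$ be the expected maximum $v$-weight of an independent subset of $H$.

Suppose a random set contains elements independently, with marginals in the matroid polytope. Then its expected rank is at least $1-1/e$ times its expected size [Calinescu et al. 2007; Yan 2011]. Applying this to $\{i\in H:v_i>u\}$ and integrating over $u$ gives
$$\mathbb E_g[\Lambda]\ge(1-1/e)\mathrm{OPT}.\tag{7}$$

**Scales.** Fix the sampled indices. Box $i$ has *scale* $b\in\mathbb Z$ if $a_i\in[2^b,2^{b+1})$. It has *margin* $\xi\in\{\frac12,\frac14,\dots\}$ if $v_i/a_i\in(\xi,2\xi]$. Let $H_{\xi,b}$ consist of the members of $H$ with margin $\xi$ and scale $b$. Then
$$\Lambda\le\sum_\xi4\xi A_\xi,\qquad\text{where }A_\xi=\sum_b2^b\,\mathbb E\operatorname{rk}(H_{\xi,b}).\tag{8}$$

For surviving $i$, let $\tilde X_i=X_i\vee a_i\mathbf 1[i\in H]$. Since $a_i\mathbf 1[i\in H]\le\mathbb E[X_i\mid H]$, Jensen's inequality bounds the expected maximum $\tilde X$-weight of an independent set by $2W$. This expectation equals $\int_0^\infty\mathbb E\operatorname{rk}\{i:\tilde X_i>t\}\,dt$. Setting $S_b=\{i:\tilde X_i\ge2^{b-2}\}$ and $r_b=\mathbb E\operatorname{rk}(S_b)$, we obtain
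$$\sum_b2^br_b\le16W.\tag{9}$$
Since $H_{\xi,b}\subseteq S_b$, it follows that $A_\xi\le16W$.

**Lemma 10.** *For every margin $\xi$ and integer $k\ge2$, there is a random pricing with expected revenue at least*
$$\frac{\xi^2}{128k}\big(A_\xi-80\cdot2^{-k}W\big).$$

*Proof.* Write $\delta=2^{-k}$ and $H_b=H_{\xi,b}$. The probability $\phi_j(b)=\Pr[j\in\operatorname{span}(S_b-j)]$ is nonincreasing in $b$. Choose $c_j\in\mathbb Z\cup\{-\infty\}$ such that
$$\phi_j(b)\ge\delta\ \text{ for }b\le c_j,\qquad\phi_j(b)\le2\delta\ \text{ for }b>c_j.\tag{10}$$
At scale $b$, call $j$ *light* if $c_j<b$, *heavy* if $c_j\ge b+2k$, and *critical* otherwise. Each box is critical at no more than $2k$ scales.

*Heavy and light boxes do little harm.* Let $K_b$ be the set of boxes that are heavy at scale $b$. Each member of a basis of $K_b$ is spanned by $S_{b+2k}$ with probability at least $\delta$. Hence $\operatorname{rk}(K_b)\le r_{b+2k}/\delta$.

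Call $j\in S_b$ a *coloop* if $j\notin\operatorname{span}(S_b-j)$. There are at most $\operatorname{rk}(S_b)$ coloops. Let $Z_b$ consist of the light members of $S_b$ that are not coloops. The events $j\in S_b$ and $j\in\operatorname{span}(S_b-j)$ are independent, so $\mathbb E|Z_b|\le\frac{2\delta}{1-2\delta}r_b\le4\delta r_b$. By (9),
$$\sum_b2^b\big(\operatorname{rk}(K_b)+\mathbb E|Z_b|\big)\le16\delta W+64\delta W=80\delta W.\tag{11}$$

*The pricing.* Mark each occupied scale independently with probability $1/(4k)$. For each such scale, independently draw $t_b$ uniformly from the $8/\xi$ multiples of $\xi2^{b-2}$ in $[0,2^{b+1})$. Offer a box $i$ of margin $\xi$ and scale $b$ at index $t_b$ if:

- $b$ is marked;
- $i$ is not critical at any other marked scale; and
- $t_b\in[g_i+v_i/4,\ g_i+v_i/2]$.

Withhold all other boxes. Box $i$ is offered with probability at least $\frac1{4k}\cdot\frac12\cdot\frac\xi8$. When it is offered, $t_b\ge a_i/4\ge2^{b-2}$, and its price is
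$$e_i(t_b)\ge e_i(g_i)-(t_b-g_i)Q_i(g_i)\ge\tfrac12v_iQ_i(g_i)\ge\xi2^{b-1}\Pr[i\in H_b].$$

*The revenue.* Break ties by label. Suppose $i$ is offered, and consider an offered $j\prec i$ with $X_j>t_b$. If $j$ has scale $b$, then $j\in H_b$ and $j<i$. Otherwise $j\in S_b$, and $j$ is not critical at the marked scale $b$. In that case $j$ belongs to
$$O_b=K_b\cup\{j\in S_b:j\text{ is light at }b\text{ and has scale other than }b\}.$$
So $i$ is inspected whenever $i\notin\operatorname{span}(O_b\cup\{j\in H_b:j<i\})$. This event is independent of $X_i$ and of the pricing's coins. The number of $i\in H_b$ for which it holds is $\operatorname{rk}(H_b\cup O_b)-\operatorname{rk}(O_b)$. The expected revenue is therefore at least
$$\frac{\xi^2}{128k}\sum_b2^b\,\mathbb E\big[\operatorname{rk}(H_b\cup O_b)-\operatorname{rk}(O_b)\big].$$

The set $C_b=O_b\setminus(K_b\cup Z_b)$ consists of coloops of $S_b$ that lie outside $H_b$. Hence $\operatorname{rk}(H_b\cup O_b)\ge\operatorname{rk}(H_b)+|C_b|$, while $\operatorname{rk}(O_b)\le|C_b|+\operatorname{rk}(K_b)+|Z_b|$. The lemma follows from (11). ∎

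*Proof of Theorem 9.* If $\Lambda<W/n$, then (6) already gives revenue $\Omega(\Lambda)$. Otherwise let $\xi_0=\Lambda/(256W)$.

Margins below $\xi_0$ contribute at most $128\xi_0W=\Lambda/2$ to (8). Also $\sum_{\xi\ge\xi_0}\sqrt{\xi_0/\xi}<4$. So some margin $\xi=u\xi_0$ with $u\ge1$ satisfies $4\xi A_\xi\ge\Lambda/(8\sqrt u)$, that is, $A_\xi\ge8Wu^{-3/2}$. With $k=\lceil\log_2(20u^{3/2})\rceil$, Lemma 10 gives revenue at least
$$\frac{\xi_0^2W\sqrt u}{32k}=\Omega(\Lambda^2/W).$$
The better of this pricing and (6) earns at least the geometric mean of the two guarantees, which is $\Omega(\Lambda/\sqrt{\log n})$.

Both $1/\xi$ and $2^k$ are polynomially bounded, so we can try all such pairs. To find $c_j$, estimate the monotone function $\phi_j$ uniformly within $\delta/2$ from polynomially many samples, and use the threshold $3\delta/2$. This gives (10) with high probability.

Every run of a candidate pricing pays at most $\sum_i\mu_i\le nW$. Polynomially many simulations, with ties broken by label, therefore identify a candidate within a constant factor of the best, with high probability. Taking expectations and using (7) completes the proof. ∎

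### 4.2 Matching Lower Bounds

**Theorem 11.**

*(a) For every $\epsilon>0$, it is NP-hard to approximate $\mathrm{OPT}$ within $(\log n)^{1/2-\epsilon}$, even for a transversal matroid given by its bipartite graph. No randomized polynomial-time algorithm finds prices with this ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*(b) Every randomized pricing algorithm that makes polynomially many independence queries has approximation ratio $\Omega(\sqrt{\log n})$.*

Both parts use the same distributions. Fix integers $L\ge2$ and $N$, and put $r=4LN$ and $\zeta=1/(Lr^2)$. There is a *group* $(\ell,v)$ for each level $\ell\in[L]$ and each $v\in[N]$. It contains $n_\ell=2^{h_\ell}/\zeta$ boxes, where $h_\ell=2\ell L$.

To draw the value of such a box, first draw $Y\in\{0,\dots,h_\ell\}$ with $\Pr[Y\ge j]=2^{-j}$. The value is $Y$, except that when $Y=h_\ell$ it *jumps* to $h_\ell+L$ with probability $\zeta$. Thus each box jumps with probability $1/n_\ell$. If $L=\Theta(\sqrt{\log N})$, then $n=N^{\Theta(1)}$.

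Consider any matroid of rank at most $r$ that is invariant under permutations within each group. Its restriction to a group is uniform, so any $r$ boxes of a group span that group. We use two notions.

- A set $I\subseteq[N]$ is *free* if no box of a group in $[L]\times I$ is spanned by the other groups in $[L]\times I$.
- In a family of groups, a member is *fresh* if it is not spanned by the members of higher level. Let $\Phi$ be the largest number of fresh members in any family.

**Lemma 12.** *If $I$ is free, then $0.6L^2|I|\le\mathrm{OPT}\le16LN+L\Phi$.*

*Proof.* For the lower bound, offer only the groups in $[L]\times I$, at index $h_\ell$ and hence at price $L/n_\ell$. A box is inspected whenever no earlier box of its own group has jumped. Each group therefore earns at least $L(1-(1-1/n_\ell)^{n_\ell})\ge0.6L$.

For the upper bound, fix any prices and any consistent order. A box with index $g\in[0,h_\ell)$ has $\mathbb E[X-g\mid X>g]\le2+\zeta L\le3$. At most $r$ inspected boxes exceed their indices, so these boxes earn at most $3r$ in total.

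All other revenue comes from *premium* boxes, those with index in $[h_\ell,h_\ell+L)$. Each costs at most $L/n_\ell$. Call a group *chosen* if it has at least $n_\ell/L$ premium boxes. Premium boxes outside the chosen groups earn at most $LN$.

In a chosen group, the number of premium boxes with value at least $h_\ell$ is binomial with mean at least $r^2$. By Chebyshev's inequality, it is below $r$ with probability at most $4/r^2$. So, except with probability $1/L$, every chosen group has $r$ such boxes. The exceptional event contributes at most $LN$.

Outside that event, consider a premium box in a chosen group that is not fresh. Every higher chosen group has $r$ boxes whose indices and values both exceed this box's index. Together these boxes span it, so it is not inspected. The premium boxes of each fresh group earn at most $L$. The total is at most $3r+2LN+L\Phi\le16LN+L\Phi$. ∎

*Proof of Theorem 11(a).* Let $G$ be a graph on $[N]$ with independence number $\alpha(G)$. Create one slot for each pair $(\ell,v)$. A box of group $(\ell,v)$ is adjacent to slot $(\ell,v)$, and to every slot $(\ell',u)$ with $\ell'<\ell$ and $uv\in E(G)$. Take the transversal matroid of this bipartite graph.

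Every independent set $I$ of $G$ is free, because each group in $[L]\times I$ has a slot adjacent to no other such group.

We claim that $\Phi\le N+L\alpha(G)$. Every group has more boxes than there are slots. A union of groups therefore spans any box whose slots all lie in the union's neighborhood. Given a family, set aside its highest group for each $v$; there are at most $N$ of these.

Now suppose $(\ell,u)$ and $(\ell,v)$ are remaining members and $uv\in E(G)$. The highest group of $u$ covers slot $(\ell,v)$. The highest group of $v$ covers all other slots adjacent to group $(\ell,v)$. So $(\ell,v)$ is not fresh. The remaining fresh groups at each level thus correspond to an independent set of $G$, which proves the claim. By Lemma 12,
$$0.6L^2\alpha(G)\le\mathrm{OPT}\le17LN+L^2\alpha(G).\tag{12}$$

We use two known results.

- For every constant $s\in(0,1/4)$, it is NP-hard to distinguish graphs with an independent set of density $1/4$ from graphs with none of density above $s$. This is a consequence of the 2-to-2 theorem [Khot, Minzer and Safra 2017, 2018; Dinur et al. 2018].
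- Consider a regular graph whose nontrivial normalized eigenvalues are at most $s$ in absolute value. A random $k$-step walk stays in a given set of density $a$ with probability at most $(a+s)^k$. If $a>6s$, this probability is at least $a(a-2s)^k$ [Alon et al. 1995; see Hoory, Linial and Wigderson 2006, Section 3].

Assume $\epsilon<1/2$. Choose an integer $B$ with $B^\epsilon\ge32$, and let $s=1/(2B)$. Given a hard graph $G_0$ on $N_0$ vertices, build a constant-degree expander on its vertices with the above eigenvalue bound. Let $k$ be largest such that $L:=B^k\le\sqrt{\log N_0}$.

The vertices of $G$ are the $k$-step walks in the expander. Two walks are adjacent if their union contains an edge of $G_0$. Then $N=N_0\operatorname{polylog}N_0$ and $L=\Theta(\sqrt{\log N})$. In the first case $\alpha(G)\ge32^{-k}N\ge L^{-\epsilon}N$, and in the second case $\alpha(G)\le N/L$.

By (12), it is NP-hard to distinguish $\mathrm{OPT}\ge0.6L^{2-\epsilon}N$ from $\mathrm{OPT}\le18LN$. The ratio is $\Omega((\log n)^{(1-\epsilon)/2})$, which proves the first statement.

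For the second, Lemma 1 shows that $2(U(p/2)-U(p))$ lies between $\mathrm{Rev}(p)$ and $2\,\mathrm{OPT}$. By Fact 1(b), this quantity can be estimated by sampling. Repeated runs of a pricing algorithm with the stated ratio would therefore distinguish the two cases. ∎

Part (b) is proved in Appendix B.

## 5 Conclusion

The two open settings of Pandora's Box Pricing behave very differently. Optional inspection makes the buyer's problem NP-hard, yet the seller can price almost optimally. A matroid constraint leaves the buyer's problem easy, yet costs the seller a factor of $\Theta(\sqrt{\log n})$.

The exponent in the running time of Theorem 2 grows very quickly with $1/\epsilon$, and we do not know whether a fully polynomial scheme exists. We also leave open whether graphic matroids admit a constant factor, and what is possible when optional inspection is combined with a matroid constraint.

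## A Omitted Proofs from Section 3

### A.1 Constantly Many Types (Proof of Lemma 7)

Fix an integer $k\ge(7M+19)M/\delta$. Let $t_0=w$, and for $1\le j\le k^2$ define $t_j$ by $\sigma(t_j)=\sigma(w)+j/k$. Put $T=t_{k^2}$, and let
$$\psi(t)=V(\{1\};t)=\max\{\mu_1,\ t,\ \mathbb E[X_1\vee t]-p_1\}.$$

For a box $B=(X,p)$, write $e(t)=\mathbb E(X-t)^+$ and $d=d(B)$. We have
$$Q(T)\le d/k,\qquad\mathbb E\,e(X_1\vee w)=\int_w^\infty F_1Q\,dt\le d.\tag{13}$$
The *statistics* of $B$ are $Q(t_0),\dots,Q(t_{k^2-1})$, together with
$$z_1=\int_T^\infty\psi'Q\,dt,\qquad z_2=\min\{p,d\},\qquad z_3=F_1(T)e(T),$$
$$z_4=\mathbb E\big[\mathbf 1[X_1\le T]\min\{p,e(X_1\vee w)\}\big],\qquad z_5=\mathbb E\big[\mathbf 1[X_1>T](e(X_1)-p)^+\big].$$
Each statistic is efficiently computable and lies in $[0,m(B)]$. Each is multiplied by $\theta$ when $B$ is replaced by $\theta B$. The *type* of a unit-mass box is its vector of statistics, rounded down to multiples of $1/k^2$. The number of types depends only on $\delta$.

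Rename $\theta B$ and $\theta\hat B$ as $B$ and $\hat B$, and use hats for the quantities of $\hat B$. Both boxes have mass $\theta$, and their statistics differ by at most $\theta/k^2$. By monotonicity of $Q$ and $\hat Q$,
$$\omega:=\int_w^T|Q-\hat Q|\,d\sigma\le\frac1k\Big(\sum_{j<k^2}|Q(t_j)-\hat Q(t_j)|+Q(w)+\hat Q(w)\Big)\le\frac{3\theta}k.$$

We apply (2). Interrupt the policy when it is about to inspect $B$, or just after box 1 reveals a value above $T$, whichever comes first. At the interruption, let $f=V(S';\cdot)$, and let $y^\circ$ be the largest of $w$ and the values observed in boxes other than 1. Define $M_x=\sum_{j\in S-1}e_j(x\vee w)$. By (13), $\mathbb EM_{X_1}\le M$. We bound the contributions of four cases to $\mathbb E[\mathrm{Loss}]$.

**Case 1: $y^\circ>T$.** Then some box of $S-1$ has value above $T$. By (13), that event has probability at most $M/k$, and it is independent of $X_1$. Lemma 3(b) gives $\mathrm{Loss}\le d+e(X_1\vee w)$. The contribution is at most $2\theta M/k$.

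**Case 2: $y^\circ\le T$ and box 1 is uninspected.** On $[w,\infty)$, Lemma 3 gives $0\le f'\le\sigma'$ and $0\le f-\psi\le M$. Hence
$$\int_T^\infty f'Q\,dt=\mathbb E\big[(f(X)-f(T))\mathbf 1[X>T]\big]$$
is within $MQ(T)\le\theta M/k$ of $z_1$. Since $\int_y^\infty f'Q\,dt\le d$, we also have
$$G_B^+=\Big(\int_y^\infty f'Q\,dt-z_2\Big)^+.$$
The same statements hold for $\hat B$. Therefore
$$\mathrm{Loss}\le G_B^+-G_{\hat B}^+\le\omega+2\theta M/k+2\theta/k^2.$$

**Case 3: $y^\circ\le T$ and box 1 has revealed $x\le T$.** Here $x\vee w\le y\le T$. For $t\ge x\vee w$, Lemma 3 gives $0\le f'(t)\le1$ and $0\le f(t)-t\le M_x$. As in Case 2, $\int_T^\infty f'Q\,dt$ is within $\theta M_x/k$ of $e(T)$, and capping the price at $e(x\vee w)$ does not change $G_B^+$. Thus
$$\mathrm{Loss}\le D_x+|c_x|+2\theta M_x/k,$$
where
$$D_x=\int_{x\vee w}^T|Q-\hat Q|\,dt+|e(T)-\hat e(T)|,$$
$$c_x=\min\{p,e(x\vee w)\}-\min\{\hat p,\hat e(x\vee w)\}.$$
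This bound is nonnegative and depends only on $x$. We may therefore integrate it over the whole event $X_1\le T$.

Since $F_1\le\sigma'$, the integral of $D_x$ is at most $\omega+|z_3-\hat z_3|$. Next, $|e(x\vee w)-\hat e(x\vee w)|\le D_x$. If $p\ge\hat p$, this gives $c_x\ge-D_x$, and hence $|c_x|\le c_x+2D_x$ for all $x$. If $p<\hat p$, it gives $|c_x|\le-c_x+2D_x$ for all $x$. The integral of $c_x$ is $z_4-\hat z_4$. In total, this case contributes at most $3\omega+4\theta/k^2+2\theta M/k$.

**Case 4: $y^\circ\le T$ and box 1 has just revealed $x>T$.** Now $y=x$. By Lemma 3(c), box $B$ adds at most $(e(x)-p)^+$ to $f(x)$. Inspecting $\hat B$ immediately gains at least $\hat e(x)-\hat p-\theta M_x/k$. Hence
$$\mathrm{Loss}\le(e(x)-p)^+-(\hat e(x)-\hat p)^++\theta M_x/k.$$
The event that the policy inspects box 1 before $B$, with $y^\circ\le T$, is independent of $X_1$. So this case contributes at most $|z_5-\hat z_5|+\theta M/k$.

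The four contributions sum to at most
$$4\omega+7\theta M/k+7\theta/k^2\le(7M+19)\theta/k\le\theta\delta/M.$$
Exchanging the roles of $B$ and $\hat B$ completes the proof. ∎

## B Omitted Proofs from Section 4

### B.1 The Oracle Lower Bound (Proof of Theorem 11(b))

Take $L=\Theta(\sqrt{\log N})$ dividing $N$. For $I\subseteq[N]$, define a flow network as follows.

- A box of group $(\ell,v)$ can send one unit of flow to a private node $(\ell,v)$ of capacity $1$, or to a hub $v$ of capacity $4L^2$.
- The hubs in $I$ drain through one shared node of capacity $3r/4$.
- This shared node, the other hubs and the private nodes all drain into a sink of capacity $r$.

The sets of boxes that can be routed simultaneously form a matroid $\mathrm M_I$, namely a gammoid. We use the subscript $I$ for quantities of this instance.

The set $I$ is free in $\mathrm M_I$. Indeed, fix a group in $[L]\times I$. Any routing of boxes from the other such groups leaves its private node empty and carries at most $3r/4+LN-1<r$ units. For a uniformly random subset $I$, Lemma 12 therefore gives $\mathbb E_I\mathrm{OPT}_I\ge0.3L^2N$.

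In $\mathrm M_\emptyset$, any $N/L$ groups with distinct hubs span everything. Scan a family from its highest level downward. The first level with at least $N/L$ members contributes at most $N$ fresh groups, and later levels contribute none. Earlier levels contribute at most $N$ in total. So $\Phi\le2N$, and $\mathrm{OPT}_\emptyset\le18LN$.

A set that is dependent in $\mathrm M_\emptyset$ is dependent in $\mathrm M_I$. A set that is independent in $\mathrm M_\emptyset$ has at most $r$ boxes, with at most $5L^2$ for each $v$. It remains independent in $\mathrm M_I$ if at most $3r/4$ of its boxes have $v\in I$. By Hoeffding's inequality, the two matroids disagree on any fixed set with probability at most
$$\nu=\exp\Big(-\frac{2(r/4)^2}{5L^2r}\Big)=e^{-N/(10L)}.$$

Fix the algorithm's coins, and let $p$ be its output on $\mathrm M_\emptyset$. Except with probability $\operatorname{poly}(n)\,\nu$, it also outputs $p$ on $\mathrm M_I$. Revenues and utilities are at most $3L^2r$, so the exceptional event contributes $o(1)$.

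By Fact 1(b), $U_I\le U_\emptyset$. For each realization, a maximum $\kappa$-weight independent set of $\mathrm M_\emptyset$ stays independent in $\mathrm M_I$ with probability at least $1-\nu$. Thus $\mathbb E_IU_I(p)\ge U_\emptyset(p)-o(1)$. Both parts of Lemma 1 now give
$$\mathbb E_I\mathrm{Rev}_I(p)\le2\big(U_\emptyset(p/2)-U_\emptyset(p)\big)+o(1)\le2\,\mathrm{OPT}_\emptyset+o(1)\le36LN+o(1).$$
Averaging over the coins, some $I$ forces a ratio of $\Omega(L)=\Omega(\sqrt{\log n})$. ∎

## References

- N. Alon, U. Feige, A. Wigderson and D. Zuckerman. 1995. Derandomized graph products. *Computational Complexity* 5.
- M.-F. Balcan, A. Blum and Y. Mansour. 2008. Item pricing for revenue maximization. *EC*.
- H. Beyhaghi and L. Cai. 2023. Pandora's problem with nonobligatory inspection: Optimal structure and a PTAS. *STOC*.
- H. Beyhaghi, T. Han and A. Luqman. 2026. Multi-selection Pandora's problem with nonobligatory inspection: A PTAS and a structural separation. arXiv:2612.07825.
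- R. Bowers, M. Garbea, E. Pountourakis and S. Taggart. 2025. Polynomial-time approximation schemes via utility alignment: Unit-demand pricing and more. arXiv:2506.20030.
- P. Briest and P. Krysta. 2011. Buying cheap is expensive: Approximability of combinatorial pricing problems. *SIAM J. Comput.*
- G. Calinescu, C. Chekuri, M. Pál and J. Vondrák. 2007. Maximizing a submodular set function subject to a matroid constraint. *IPCO*.
- P. Chalermsook, B. Laekhanukit and D. Nanongkai. 2013. Independent set, induced matching, and pricing. *FOCS*.
- S. Chawla, D. Christou, T. Dang and Z. Huang. 2026. Pricing Pandora's boxes: Revenue maximization in sequential information acquisition. arXiv:2607.23359.
- I. Dinur, S. Khot, G. Kindler, D. Minzer and M. Safra. 2018. Towards a proof of the 2-to-1 games conjecture? *STOC*.
- L. Doval. 2018. Whether or not to open Pandora's box. *J. Econ. Theory*.
- P. Dütting, T. Roughgarden and I. Talgam-Cohen. 2021. The complexity of contracts. *SIAM J. Comput.*
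- M. Feldman, O. Svensson and R. Zenklusen. 2016. Online contention resolution schemes. *SODA*.
- Hao Fu, Jian Li and Pan Xu. 2018. A PTAS for a class of stochastic dynamic programs. *ICALP*.
- Hu Fu, Jiawei Li and Daogao Liu. 2023. Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. *STOC*.
- S. Hoory, N. Linial and A. Wigderson. 2006. Expander graphs and their applications. *Bull. AMS*.
- S. Khot, D. Minzer and M. Safra. 2017. On independent sets, 2-to-2 games, and Grassmann graphs. *STOC*.
- S. Khot, D. Minzer and M. Safra. 2018. Pseudorandom sets in Grassmann graph have near-perfect expansion. *FOCS*.
- R. Kleinberg, B. Waggoner and E. G. Weyl. 2016. Descending price optimally coordinates search. *EC*.
- E. Samuel-Cahn. 1984. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Ann. Probab.*
- S. Singla. 2018. The price of information in combinatorial optimization. *SODA*.
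- Z. Svitkina and L. Fleischer. 2011. Submodular approximation: Sampling-based algorithms and lower bounds. *SIAM J. Comput.*
- M. Weitzman. 1979. Optimal search for the best alternative. *Econometrica*.
- Q. Yan. 2011. Mechanism design via correlation gap. *SODA*.
- S. Zhang, B. Liu and Z. Wang. 2026. Pricing information in search with nonobligatory inspection. arXiv:2610.34369.
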